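# Kernels for $q$-Coloring that are optimal up to a constant factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haviv and Rabinovich gave a kernel with $O(k^{2q-3})$ vertices and $O(k^{2q-3}\log k)$ bits for $q$-Coloring when deleting $k$ given vertices leaves components of size at most two. We strengthen this in three ways.

1. We reduce the number of vertices to $O(k^{q-1})$, with the same bit-size.
2. We extend the theorem to arbitrary components of size at most $t$, with exponent $(q-2)t+1$, and to treedepth at most $h$, with exponent $(q-2)q^{h-1}+1$. Both exponents are optimal unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
3. Under a subexponential version of that assumption, all these bit-sizes are optimal up to a constant factor. In particular, the factor $\log k$ cannot be removed.

## 1. Introduction

Fix $q\ge3$. For a graph class $\mathcal G$, the problem $\mathrm{Col}(\mathcal G)$ takes a graph $G=(V,E)$ and a set $X\subseteq V$ with $G-X\in\mathcal G$, and asks whether $G$ is $q$-colorable. The parameter is $k=|X|$. We consider three classes:

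- $\mathcal C_t$: graphs whose components have at most $t$ vertices;
- $\mathcal T_h$: graphs of treedepth at most $h$;
- $\mathcal K_t$: disjoint unions of cliques with at most $t$ vertices each.

Here $\mathcal T_1$ consists of the edgeless graphs. A graph is in $\mathcal T_h$ if deleting at most one vertex from each component gives a graph in $\mathcal T_{h-1}$. The classes $\mathcal C_t$ and $\mathcal T_h$ are closed under subgraphs and disjoint unions. Hidden constants may depend on $q,t,h$, and logarithms are binary.

A *compression* of size $f(k)$ is a polynomial-time reduction to some language, with outputs of at most $f(k)$ bits. It is an *NP-compression* if that language is in $\mathsf{NP}$. A *kernel* is a compression to the problem itself, so every kernel is an NP-compression. As in [HR], a kernel may increase the parameter.

### Previous results

The lower bounds in this list assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.

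- Jansen and Kratsch [JK] gave kernels with $O(k^{qN})$ vertices for hereditary classes whose minimal list-coloring obstructions have at most $N$ vertices. For $\mathcal C_t$ this is $O(k^{qt})$.
- For $\mathcal C_1$ (vertex cover), Jansen and Pieterse [JP1] obtained $O(k^{q-1}\log k)$ bits. Size $O(k^{q-1-\varepsilon})$ is impossible [JK, JP1].
- For $\mathcal C_2$, Haviv and Rabinovich [HR] obtained $O(k^{2q-3})$ vertices and $O(k^{2q-3}\log k)$ bits. Schalken [S] had proved this for $q\le4$ and had excluded size $O(k^{2q-3-\varepsilon})$.
- A follow-up by Haviv [H] determined the optimal exponent for disjoint unions of cliques, again up to a factor $k^\varepsilon$.

I had no access to the literature while writing. References beyond the source paper, including [H], are from memory, and novelty is claimed to the best of my knowledge. No proof below depends on these references.

### New results

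For the two main classes, define $d$ and $N$ as follows.

| $\mathcal G$ | $d$ | $N$ |
|---|---|---|
| $\mathcal C_t$, $t\ge1$ | $(q-2)t+1$ | $t$ |
| $\mathcal T_h$, $h\ge1$ | $(q-2)q^{h-1}+1$ | $N_h=(q^h-1)/(q-1)$ |

Put $\ell=\lceil (q-2)N/2\rceil+1$. Since $N_h\le 2q^{h-1}$, we have $2\le\ell\le d$ in both cases.

**Theorem 1.** Let $\mathcal G$ be $\mathcal C_t$ or $\mathcal T_h$. Then $\mathrm{Col}(\mathcal G)$ has

- **(a)** a kernel that keeps $X$ and outputs a subgraph of $G$ with $O(k^d)$ vertices and edges;
- **(b)** a kernel with $O(k^\ell)$ vertices and $O(k^d)$ edges.

Both have bit-size $O(k^d\log k)$.

The constant-factor lower bounds use the following assumption.

**Hypothesis (∗).** For some $\gamma>0$, some language in $\mathsf{coNP}$ has no nondeterministic circuits of size $2^{O(n^\gamma)}$.

This is stronger than $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, which is the same statement for polynomial size. It follows from the non-uniform nondeterministic exponential-time hypothesis.

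**Theorem 2.** Let $\mathcal G$ be $\mathcal C_t$ or $\mathcal T_h$.

- **(a)** Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, $\mathrm{Col}(\mathcal G)$ has no compression of size $O(k^{d-\varepsilon})$ for any $\varepsilon>0$.
- **(b)** Under (∗), it has no NP-compression, and hence no kernel, of size $o(k^d\log k)$.

Theorems 1(a) and 2(a) are new for $t\ge3$ and for $h\ge2$. Theorem 2(b) is new even for vertex cover. For the problem of [HR], which is $\mathrm{Col}(\mathcal C_2)$, the comparison is:

| | Previously | Here |
|---|---|---|
| Vertices in a kernel of $O(k^{2q-3}\log k)$ bits | $O(k^{2q-3})$ | $O(k^{q-1})$ |
| Excluded bit-size | $O(k^{2q-3-\varepsilon})$ | $o(k^{2q-3}\log k)$, under (∗) |

We also sharpen the bounds for cliques to a constant factor. The exponents in the next theorem are due to [H].

**Theorem 3.** Let $t\ge3$ and $\rho=\max\{j(q-j+1):3\le j\le\min(t,q)\}$. Put $g(k)=k^3\log k$ if $q=3$, and $g(k)=k^\rho$ if $q\ge4$. Then $\mathrm{Col}(\mathcal K_t)$ has an NP-compression of size $O(g(k))$. Under (∗), it has none of size $o(g(k))$.

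## 2. Low-degree certificates

A function $p:[q]^Y\to\mathbb F_2$ has *degree at most $e$* if it is a sum of functions that each depend on at most $e$ coordinates. These functions form a vector space with basis
$$\prod_{v\in S}[x_v=c_v]\qquad(S\subseteq Y,\ |S|\le e,\ c_v\in[q-1]),$$
where $[x_v=c_v]$ is an indicator. Degree is subadditive under products, and fixing a coordinate does not increase it. We need two more facts.

**(D) Differences lower the degree.** Suppose $p(x,y)$ has degree at most $e\ge1$, where $y$ is one coordinate. Then $p(x,a)-p(x,b)$ has degree at most $e-1$ for all $a,b\in[q]$. Indeed, summands not involving $y$ cancel, and the others lose a coordinate.

**(R) The rainbow function** [JP1, HR]. Let $R(x_1,\dots,x_q)$ be $1$ if its arguments are distinct and $0$ otherwise. Then $R$ has degree at most $q-1$. Indeed, $R=\det([x_j=i])_{i,j}$. Adding all other rows to the first makes that row all ones, and then each term of the determinant involves only $q-1$ coordinates.

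Fix a graph $G$ and disjoint vertex sets $Y,W$. For $\alpha\in[q]^Y$ and $v\in W$, the *list* $L_\alpha(v)$ consists of the colors that $\alpha$ does not use on neighbors of $v$. We say that $\alpha$ *extends to $W$* if $G[W]$ has a proper coloring from these lists. We do not require $\alpha$ itself to be proper.

A *certificate for $(\alpha,W)$* is a function $p:[q]^Y\to\mathbb F_2$ such that $p(\alpha)=1$, and $p(x)=0$ for every $x$ that extends to $W$. A certificate for a subset of $W$ is also one for $W$.

**Lemma 4.** Suppose $|W|\le t$ and $\alpha\in[q]^Y$ does not extend to $W$. Then:

1. $(\alpha,W)$ has a certificate of degree at most $(q-2)t+1$.
2. There is $S\subseteq Y$ with $|S|\le(q-2)t+2$ such that $\alpha|_S$ does not extend to $W$.

*Proof.* We may take $t=|W|\ge1$. We use induction on $t$, for all $Y$ simultaneously.

*Case 1: some list is empty.* The corresponding vertex has $q$ neighbors in $Y$ with distinct colors. Let $S$ consist of these, and use $R$ on their coordinates as the certificate. Both bounds hold because $t\ge1$.

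*Case 2: all lists have size at least two.* For each $v\in W$ and each color outside $L_\alpha(v)$, put one neighbor of $v$ with that color into $S$. Then $|S|\le(q-2)t$, and $\alpha|_S$ gives the same lists as $\alpha$. The indicator of $x|_S=\alpha|_S$ is a certificate.

*Case 3: $L_\alpha(v)=\{a\}$ for some $v\in W$.* Write $(x,c)$ for the map on $Y\cup\{v\}$ that agrees with $x$ and gives $v$ color $c$. Then $(\alpha,a)$ does not extend to $W\setminus\{v\}$, so in particular $t\ge2$. By induction, this has a certificate $p(x,y)$ of degree at most $e=(q-2)(t-1)+1$.

Choose neighbors $u_1,\dots,u_{q-1}\in Y$ of $v$ on which $\alpha$ uses all colors other than $a$. Put $m(x,y)=R(x_{u_1},\dots,x_{u_{q-1}},y)$. Fix a color $b\ne a$ and define
$$P(x)=m(x,a)\,p(x,a)-m(x,b)\,p(x,b).$$
Since $m(\alpha,a)=1$ and $m(\alpha,b)=0$, we have $P(\alpha)=1$.

Suppose $x$ extends to $W$, and let $c\in\{a,b\}$. If $m(x,c)\ne0$, the extension must give $v$ color $c$. Then $(x,c)$ extends to $W\setminus\{v\}$, so $p(x,c)=0$. Both terms of $P(x)$ therefore vanish, and $P$ is a certificate.

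To bound its degree, write
$$P=\big(m(x,a)-m(x,b)\big)\,p(x,a)+m(x,b)\,\big(p(x,a)-p(x,b)\big).$$
By (D) and (R), both terms have degree at most $e+q-2=(q-2)t+1$.

For part 2, let $S'\subseteq Y\cup\{v\}$ be given by induction. If $v\notin S'$, take $S=S'$. Otherwise replace $v$ by $u_1,\dots,u_{q-1}$, whose colors force $v$ to have color $a$. This increases the size by at most $q-2$. ∎

**Lemma 5.** Suppose $G[W]\in\mathcal T_h$ and $\alpha\in[q]^Y$ does not extend to $W$. Then:

1. $\alpha$ fails to extend to some $W'\subseteq W$ with $|W'|\le N_h$.
2. $(\alpha,W)$ has a certificate of degree at most $(q-2)q^{h-1}+1$.

*Proof.* We use induction on $h$. By passing to a component, assume that $G[W]$ is connected. If $h=1$, then $|W|=1$ and Lemma 4 applies.

For $h\ge2$, choose $r\in W$ with $G[W]-r\in\mathcal T_{h-1}$. Write $(x,c)$ for $x$ together with $r\mapsto c$. For each $c\in L_\alpha(r)$, the map $(\alpha,c)$ does not extend to $W\setminus\{r\}$. By induction, it fails to extend to some $W_c\subseteq W\setminus\{r\}$ with $|W_c|\le N_{h-1}$. Hence $\alpha$ does not extend to
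$$W'=\{r\}\cup\bigcup_{c\in L_\alpha(r)}W_c .$$
Since $|W'|\le1+qN_{h-1}=N_h$, part 1 follows. For part 2 there are two cases.

*Case 1: either $L_\alpha(r)\ne[q]$, or there are $c\ne c'$ such that $(\alpha,c')$ does not extend to $W_c$.* In the latter situation, replace $W_{c'}$ by $W_c$. In both situations the union involves at most $q-1$ distinct sets, so
$$|W'|\le1+(q-1)N_{h-1}=q^{h-1}.$$
Lemma 4 gives the required certificate.

*Case 2: $L_\alpha(r)=[q]$, and $(\alpha,c')$ extends to $W_c$ whenever $c'\ne c$.* By induction, choose certificates $p_c$ for $((\alpha,c),W_c)$ of degree at most $e=(q-2)q^{h-2}+1$. Define
$$P(x)=\det\big(p_c(x,c')\big)_{c,c'\in[q]}.$$
At $x=\alpha$ the matrix is the identity. If $x$ has an extension to $W$ in which $r$ has color $c'$, then column $c'$ is zero. So $P$ is a certificate.

Subtract the first column from each of the others. By (D), the entries of those $q-1$ columns now have degree at most $e-1$. Therefore
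$$\deg P\le e+(q-1)(e-1)=(q-2)q^{h-1}+1.\qquad∎$$

## 3. The kernels

### Proof of Theorem 1(a)

We use the basis-selection method of Jansen and Pieterse [JP2].

A *piece* is a pair $(Y,W)$ with $Y\subseteq X$, $W\subseteq V\setminus X$, $|W|\le N$ and $|Y|\le qN$. There are polynomially many pieces. Let $I(Y,W)$ be the space of functions on $[q]^Y$ of degree at most $d$ that vanish on every map extending to $W$. Pieces have constant size, so a basis of this space can be found by brute force.

Regard each $I(Y,W)$ as a subspace of the functions of degree at most $d$ on $[q]^X$. That space has dimension $O(k^d)$, with the explicit basis from Section 2. Scan the pieces, and *keep* a piece if its space is not contained in the sum of the spaces kept so far. Gaussian elimination does this in polynomial time, and $O(k^d)$ pieces are kept.

**Claim.** A map $\alpha\in[q]^X$ extends to $V\setminus X$ if and only if $\alpha|_Y$ extends to $W$ for every kept piece $(Y,W)$.

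The forward direction is immediate. Conversely, suppose the condition holds for all kept pieces. Then every function in a kept space vanishes at $\alpha$. By linearity, so does every function in the space of any piece.

Suppose $\alpha$ does not extend to $V\setminus X$. Then it fails to extend to some $W$ with $|W|\le N$: take a component for $\mathcal C_t$, and use Lemma 5(1) for $\mathcal T_h$. Choose $Y\subseteq X$ containing one neighbor for each $v\in W$ and each color outside $L_\alpha(v)$. Then $(Y,W)$ is a piece and $\alpha|_Y$ does not extend to $W$. Lemma 4 or 5 gives a function in $I(Y,W)$ that is nonzero at $\alpha$. This contradiction proves the claim.

Let $G'$ be the union of $G[X]$ and the graphs $G[Y\cup W]$ over all kept pieces. It is a subgraph of $G$ with $O(k^2+k^d)=O(k^d)$ vertices and edges, and $G'-X\in\mathcal G$. By the claim, any proper coloring of $G'$ restricts to a proper coloring of $G[X]$ that extends to $G$. So $(G',X)$ is equivalent to $(G,X)$. Listing its edges takes $O(k^d\log k)$ bits. ∎

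### Imposing constraints

A *palette* is a $q$-clique with vertices labeled by $[q]$. By renaming colors, we always assume that its vertex $c$ has color $c$. We can give a new vertex any list by joining it to the palette vertices outside that list. The following construction is standard.

**Lemma 6.** In a graph with a palette, any constraint on the colors of $j\le3$ vertices can be imposed by adding $O(1)$ vertices and edges. That is, a proper coloring of the old graph extends to the new vertices exactly when it satisfies the constraint.

*Proof.* It suffices to forbid one tuple $(a_1,\dots,a_j)$ on vertices $u_1,\dots,u_j$. Attach to each $u_i$ a path of new vertices with the following lists, in order:

- if $a_i\ne i$: $\{a_i,b\},\{b,i\}$, where $b\notin\{a_i,i\}$;
- if $a_i=i$: $\{i,b\},\{b,c\},\{c,i\}$, where $i,b,c$ are distinct.

Let $o_i$ be the last vertex of the path. If $u_i$ has color $a_i$, the path has a unique coloring, in which $o_i$ has color $i$. Otherwise, the vertices before $o_i$ can take their first listed colors, and $o_i$ can take either color in its list.

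Add a vertex with list $[j]$ adjacent to all the $o_i$. On the forbidden tuple it cannot be colored. On any other tuple, pick $i$ such that $u_i$ does not have color $a_i$. Give $o_i$ its color other than $i$, give every other $o_{i'}$ color $i'$, and give the added vertex color $i$. ∎

### Proof of Theorem 1(b)

For each kept piece $(Y,W)$, list all maps $\varphi\in[q]^S$ with $S\subseteq Y$ and $|S|\le2\ell$ that do not extend to $W$. This gives a family $\mathcal F$ of $O(k^d)$ partial colorings. Since $(q-2)N+2\le2\ell$, the claim and Lemma 4(2) show that $G$ is $q$-colorable exactly when $G[X]$ has a proper coloring containing no member of $\mathcal F$.

Start with $G[X]$ and a disjoint palette. For each partial coloring $\sigma$ of at most $\ell$ vertices of $X$, including the empty one, add vertices $a_\sigma,b_\sigma$. Require their colors to be
$$(a_\sigma,b_\sigma)=\begin{cases}(1,1)&\text{if the coloring of }X\text{ contains }\sigma,\\(2,3)&\text{otherwise.}\end{cases}$$
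This takes $O(1)$ applications of Lemma 6 for each $\sigma$. Indeed, if $\sigma'$ is $\sigma$ with one vertex $v$ removed, the color of $a_\sigma$ is a function of the colors of $a_{\sigma'}$ and $v$. The color of $b_\sigma$ is a function of the color of $a_\sigma$.

Write each $\varphi\in\mathcal F$ as $\sigma\cup\tau$, with both domains of size at most $\ell$, and add the single edge $a_\sigma b_\tau$. This edge is monochromatic exactly when the coloring of $X$ contains $\varphi$.

The resulting graph is $q$-colorable exactly when $G$ is. It has $O(k^\ell)$ vertices and $O(k^2+k^\ell+k^d)=O(k^d)$ edges. Output it with its whole vertex set as the new set $X$. ∎

## 4. Gadgets for the lower bounds

A *gadget* is a graph consisting of an *interior* and an independent set of *terminals*. There are three kinds of terminals:

- *constants*, each with a prescribed color;
- *guards*, each with two distinct permitted colors, called *on* and *off*;
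- two *ports*, whose colors we denote by $y,z$.

A gadget is a *guarded equality* if, for $y,z\in\{1,2\}$, the terminal coloring fails to extend to the interior exactly when all guards are on and $y\ne z$.

**Lemma 7.** For $\mathcal G=\mathcal T_h$ or $\mathcal C_t$, there is a guarded equality with $d-1$ guards and interior in $\mathcal G$.

*Proof for $\mathcal T_h$.* Call a gadget *on* if all its guards are on, and *off* otherwise. We construct a gadget with $(q-2)q^{h-1}$ guards and the following stronger properties, for $y,z\in[q]$.

- **(S1)** If it is on, the coloring extends exactly when $\{y,z\}\ne\{1,2\}$.
- **(S2)** If it is off, the coloring extends whenever $y=1$ or $y,z\in\{1,2\}$.

For $h=1$, take one vertex adjacent to both ports and to $q-2$ guards. Their on colors are $3,\dots,q$, and their off color is $1$. Property (S1) is clear. Suppose a guard is off. If $y=1$, a color repeats among the $q$ neighbors, so some color is free. If $y,z\in\{1,2\}$, the on color of that guard is free. This proves (S2).

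For $h\ge2$, take a new interior vertex $r$ and $q$ copies $D_1,\dots,D_q$ of the previous gadget. We write $r$ also for its color.

- The ports of $D_1$ are $(y,r)$.
- The ports of $D_2$ are $(r,z)$.
- For $c\ge3$, exchange the colors $2$ and $c$ throughout $D_c$. Its first port is a constant of color $1$, and its second port is $r$.

The interior is in $\mathcal T_h$, and the number of guards is multiplied by $q$. For $c\ge3$, the copy $D_c$ forbids exactly $r=c$ when on, and forbids nothing when off.

If all copies are on, the requirements are $r\in\{1,2\}$, $\{y,r\}\ne\{1,2\}$ and $\{r,z\}\ne\{1,2\}$. They can be met exactly when $\{y,z\}\ne\{1,2\}$. This proves (S1).

For (S2), suppose some copy is off. Note that $D_1$ and $D_2$ always accept the port colors $(1,1)$ and $(2,2)$. If $y=1$ and $z\ge3$, take $r=1$. If $y,z\in\{1,2\}$, use the first applicable choice:

- if $y=z$ or $D_2$ is off, take $r=y$;
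- if $D_1$ is off, take $r=z$;
- otherwise $D_1,D_2$ are on and some $D_c$ with $c\ge3$ is off, and we take $r=c$.

In each case the coloring extends to all copies, by (S1) and (S2) for those copies.

*Proof for $\mathcal C_t$.* The case $t=1$ is the case $h=1$ above. For $t\ge2$, the interior is a path $v_1\cdots v_t$. Let $c_1,\dots,c_{t-1}$ be the sequence $3,2,3,2,\dots$. Join both ports to $v_1$, and attach one guard for each on color in this table.

| Vertex | On colors | Off color |
|---|---|---|
| $v_1$ | $[q]\setminus\{1,2,3\}$ | $1$ |
| $v_i$, $1<i<t$ | $[q]\setminus\{c_{i-1},c_i\}$ | $c_{i-1}$ |
| $v_t$ | $[q]\setminus\{c_{t-1}\}$ | $c_{t-1}$ |

There are $(q-3)+(t-2)(q-2)+(q-1)=(q-2)t$ guards.

The list of $v_t$ is always nonempty, and the lists of $v_2,\dots,v_{t-1}$ always have size at least two. If $y=z$ or a guard of $v_1$ is off, then a color repeats among the $q-1$ terminals adjacent to $v_1$. Its list then also has size at least two, and we can color greedily from $v_t$ down to $v_1$.

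Otherwise the list of $v_1$ is $\{c_1\}$. If all guards are on, $v_i$ is forced to have color $c_i$ for each $i<t$, and $v_t$ cannot be colored. If not, let $i\ge2$ be the first index with an off guard. Give $v_j$ color $c_j$ for $j<i$, and color greedily from $v_t$ down to $v_i$, ignoring the edge $v_{i-1}v_i$. That edge is properly colored anyway, because $c_{i-1}$ is not in the list of $v_i$. ∎

Circuits below have fan-in two, and their size counts inputs as gates.

**Lemma 8.** Let $\mathcal G$ be $\mathcal C_t$ or $\mathcal T_h$. Suppose we are given a Boolean circuit of size $s$ and any number of constraints
$$(\xi_1\wedge\dots\wedge\xi_{d-1})\Rightarrow(\xi=\xi')\tag{1}$$
on its input bits. In polynomial time we can build an instance of $\mathrm{Col}(\mathcal G)$ with $k=O(s)$ that is colorable exactly when some accepted input satisfies all the constraints.

*Proof.* Take a palette and one vertex per gate, with colors $1,2$ representing the bits $0,1$. Use Lemma 6 to enforce an accepting computation. For each input bit $\xi$ and each ordered pair $(c_0,c_1)$ of distinct colors, add a vertex constrained to have color $c_\xi$. The $O(s)$ vertices created so far form $X$.

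For each constraint (1), add a fresh copy of the interior from Lemma 7. Use palette vertices as its constants. As its $i$th guard, use the vertex that has that guard's on color if $\xi_i=1$ and its off color otherwise. As its ports, use the vertices of $\xi$ and $\xi'$. This copy enforces exactly (1). The graph $G-X$ is a disjoint union of interiors, so it is in $\mathcal G$. ∎

## 5. Proof of Theorem 2

Let $g(k)$ be a positive power of $k$, possibly multiplied by $\log k$. A *$g$-packing* of a language $Q$ into $\mathrm{Col}(\mathcal G)$ consists of the following, for all large $n$:

- integers $K=K(n)$ and $T=T(n)$ between $n$ and $n^{O(1)}$, computable in time $n^{O(1)}$, with $g(K)=O(nT)$;
- a polynomial-time map from $T$ strings of length $n$ to an instance with $k=O(K)$ that is colorable exactly when at least one of the strings is in $Q$.

Thus a packing stores $\Omega(g(K))$ input bits in an instance with parameter $O(K)$. Our argument needs the loss here to be only a constant factor.

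### 5.1 Storing $k^d\log k$ bits

Addressing instances by tuples of selectors is standard in kernel lower bounds; see [DM]. The extra factor $\log k$ comes from the way we store the strings at each address.

**Lemma 9.** Let $\mathcal G$ be $\mathcal C_t$ or $\mathcal T_h$. For every $Q\in\mathsf{NP}$ and every sufficiently large integer $a$, there is a $(k^d\log k)$-packing of $Q$ into $\mathrm{Col}(\mathcal G)$ with $K\ge n^a$.

*Proof.* Take $a\ge1$ large enough that $Q$ has polynomial-time constructible verifier circuits of size $O(n^a)$. Set
$$b=a\lceil\log n\rceil,\quad B=2^b,\quad m=\lceil n/b\rceil,\quad K=mB,\quad T=K^{d-1}B/2 .$$
For large $n$ we have $\log K\le2b$ and $mb\le2n$. Hence
$$K^d\log K=2Tm\log K\le8nT.$$

Index the input strings as $w_{\mathbf i,j}$, with $\mathbf i\in[K]^{d-1}$ and $j\in[B/2]$. Pad each with zeros and cut it into $m$ blocks of $b$ bits.

**Storage.** Consider the set of *cells* $[2m]\times\{0,1\}^b$, arranged in $2m$ columns. A *transversal* chooses one cell $(e,u_e)$ in each column $e$. It *spells* the string with blocks
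$$u_1\oplus u_2,\quad u_3\oplus u_4,\quad\dots,\quad u_{2m-1}\oplus u_{2m}.$$

For each fixed $\mathbf i$, choose pairwise disjoint transversals $P_{\mathbf i,j}$, $j\in[B/2]$, such that $P_{\mathbf i,j}$ spells $w_{\mathbf i,j}$. This can be done greedily. A given block is spelled by $B$ disjoint pairs of cells in its two columns. Fewer than $B/2$ cells of each column are already in use, so some pair is free.

**Circuit.** Its inputs are selector bits $s_{e,i}$ for $e\in[d-1]$ and $i\in[K]$, a bit $z_p$ for each cell $p$, a bit $z_0$, and a witness for $Q$. It checks that:

1. $z_0=0$, and for each $e$ exactly one $s_{e,i}$ equals $1$;
2. the cells $p$ with $z_p=1$ form a transversal;
3. the verifier accepts the first $n$ bits spelled by this transversal, with the given witness.

Checks 1 and 2 take $O(K)$ gates. For check 3, we compute the label of the chosen cell in each column with $O(B)$ gates, as follows. Build a complete binary tree of OR gates over the column, with nodes indexed by prefixes of labels. The $i$th bit of the label is the OR of the nodes at depth $i$ whose prefix ends in $1$. The total circuit size is therefore $O(K+mB+n^a)=O(K)$.

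**Constraints.** For each $\mathbf i$, impose the following equalities, each guarded by $s_{1,i_1}\wedge\dots\wedge s_{d-1,i_{d-1}}$ as in (1):

- $z_p=z_{p'}$ whenever $p,p'$ lie in the same $P_{\mathbf i,j}$;
- $z_p=z_0$ whenever $p\notin\bigcup_jP_{\mathbf i,j}$.

If $w_{\mathbf i,j}\in Q$, select $\mathbf i$, let $z$ be the indicator of $P_{\mathbf i,j}$, and supply a witness. The circuit accepts and the constraints for $\mathbf i$ hold. Every other constraint has a false guard.

Conversely, an accepted input selects some $\mathbf i$. The constraints for $\mathbf i$ force $\{p:z_p=1\}$ to be a union of transversals $P_{\mathbf i,j}$. By check 2 it is exactly one of them, and by check 3 the corresponding string is in $Q$.

Lemma 8 completes the construction. ∎

### 5.2 The covering argument

The next lemma is the argument of Fortnow and Santhanam [FS], as used by Dell and van Melkebeek [DvM].

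**Lemma 10.** Let $F:(\{0,1\}^n)^T\to\{0,1\}^{T'}$, with $T'\le T$, have a circuit of size $s$. Suppose that $F(w_1,\dots,w_T)$ determines whether some $w_i$ is in $Q$. Then $\{0,1\}^n\setminus Q$ has a nondeterministic circuit of size polynomial in $s+nT$.

*Proof.* Start with $U=\{0,1\}^n\setminus Q$. While $U$ is nonempty, some value of $F$ has at least $(|U|/2)^T$ preimages in $U^T$. At least $|U|/2$ distinct strings occur in these preimages. Record the value and remove those strings from $U$. After at most $n+1$ rounds, $U$ is empty.

On input $w$, the circuit guesses a tuple containing $w$ and checks that its image is a recorded value. Every $w\notin Q$ is accepted. Each recorded value is the image of a tuple with no member in $Q$, so no $w\in Q$ is accepted. ∎

**Proof of Theorem 2(a).** Assume $\varepsilon<1$, and apply Lemma 9 to SAT with $a>1/\varepsilon$. Following the packing by the assumed compression gives outputs of length
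$$O(K^{d-\varepsilon})=O(nT/K^\varepsilon)=o(T).$$
Pad them injectively to length $T$ by appending $10\cdots0$. By Lemma 10, the complement of SAT has polynomial-size nondeterministic circuits. Thus $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. ∎

### 5.3 Amplifying a small saving

A compression of size $o(g(k))$ shrinks $nT$ bits only to $o(nT)$ bits, which is too little for Lemma 10. We therefore apply it recursively to its own outputs.

**Lemma 11.** Let $\mathcal G$ be any of our three classes. Suppose that every language in $\mathsf{NP}$ has a $g$-packing into $\mathrm{Col}(\mathcal G)$, and that $\mathrm{Col}(\mathcal G)$ has an NP-compression of size $o(g(k))$. Then (∗) fails.

*Proof.* Let $Q_0\in\mathsf{NP}$ be the target language of the compression, and put
$$Q=\{w10^j:w\in Q_0,\ j\ge0\}.$$
This language is in $\mathsf{NP}$. It is NP-hard, because $q$-Coloring reduces to $\mathrm{Col}(\mathcal G)$ by taking $X=V$. Fix a $g$-packing of $Q$, and a constant $c\ge2$ such that $nT(n)\le n^c$ for large $n$.

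Packing and then compressing maps $T(n)$ strings of length $n$ to a string of length $o(g(K))=o(nT(n))$. Fix an arbitrary integer $\lambda\ge1$, and note that $c$ does not depend on $\lambda$. For all sufficiently large $n$, we can pad the output with $10\cdots0$ to length exactly
$$n^+=\lfloor2^{-\lambda}nT(n)\rfloor\ge n.$$
This gives polynomial-time maps
$$F_n:(\{0,1\}^n)^{T(n)}\to\{0,1\}^{n^+}$$
whose output is in $Q$ exactly when some input is in $Q$.

Put $n_0=n$, $n_{i+1}=n_i^+$ and $r=\lceil(\log n)/\lambda\rceil$. Compose the maps in a tree of depth $r$, using $F_{n_0}$ at the lowest level, $F_{n_1}$ at the next, and so on. The composed map takes
$$T^*=\prod_{i=0}^{r-1}T(n_i)$$
strings of length $n$. Its output is in $Q$ exactly when some input is, and its output length is
$$n_r\le2^{-\lambda r}\,nT^*\le T^*.$$
So Lemma 10 applies.

It remains to bound the circuit size. By induction $n_i\le n^{c^i}$, and hence $T(n_i)\le n_i^{c-1}\le n^{c^{i+1}-c^i}$. Multiplying gives $nT^*\le n^{c^r}$. The tree has at most $T^*$ internal nodes. Each runs the same polynomial-time algorithm on at most $nT^*$ bits. Since $c^r\le c\,n^{(\log c)/\lambda}$, Lemma 10 gives nondeterministic circuits for the complement of $Q$ of size
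$$(nT^*)^{O(1)}\le2^{O\left(n^{(\log c)/\lambda}\log n\right)}.$$

As $\lambda$ was arbitrary, the complement of $Q$ has nondeterministic circuits of size $2^{O(n^\gamma)}$ for every $\gamma>0$. It is coNP-complete, and polynomial-time reductions increase lengths only polynomially. So the same holds for every language in $\mathsf{coNP}$, and (∗) fails. ∎

**Proof of Theorem 2(b).** Combine Lemmas 9 and 11. ∎

## 6. Proof of Theorem 3

Suppose $\alpha$ does not extend to a clique of $G-X$. By Hall's theorem, some $j\le\min(t,q+1)$ of its vertices have their lists inside a common set of $j-1$ colors. For each of these vertices and each other color, choose one neighbor with that color. The restriction of $\alpha$ to these at most $j(q-j+1)$ vertices already fails to extend.

**The case $q=3$.** If $j\le2$, Lemma 4 gives a certificate of degree at most $3$. If $j\in\{3,4\}$, the indicator of the above restriction is such a certificate. The proof of Theorem 1(a), with $N=t$ and $d=3$, therefore produces an equivalent graph described by $O(k^3\log k)$ bits. The lower bound follows from Theorem 2(b), since $\mathcal C_2\subseteq\mathcal K_t$.

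**Upper bound for $q\ge4$.** Here $\rho\ge3(q-2)\ge2(q-1)\ge q$, so $j(q-j+1)\le\rho$ for every relevant $j$. For each partial coloring of at most $\rho$ vertices of $X$, record one bit. It says whether that partial coloring is improper or fails to extend to some component of $G-X$.

This table has $O(k^\rho)$ bits and is computable in polynomial time. The graph $G$ is colorable exactly when some map $X\to[q]$ contains no marked partial coloring. This is an NP property of the table.

**Lower bound for $q\ge4$.** Choose $j\ge3$ attaining $\rho$, and take a clique $v_1,\dots,v_j$. Give each vertex its own guards, with on colors $j,\dots,q$. The off color is $1$ at $v_1$ and $2$ at the other vertices. There are $\rho$ guards, and all lists have size at least $j-1$.

If all guards are on, every list is $[j-1]$ and the clique cannot be colored. Otherwise the lists are not all equal:

- an off guard at $v_1$ removes color $1$, which all other lists contain;
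- an off guard elsewhere removes color $2$, which the list of $v_1$ contains.

Hall's condition then holds. So this gadget fails exactly when all its guards are on. Using it in the proof of Lemma 8, we can impose arbitrary clauses of $\rho$ literals in place of (1), by letting a guard be on when its literal is false.

For $Q\in\mathsf{NP}$, take $K=n^a$ with $a$ large, and $T=K^\rho/n$. Concatenate the $T$ input strings into $K$-bit words indexed by $\mathbf i\in[K]^{\rho-1}$. Use $\rho-1$ groups of selectors as in Lemma 9, and a register $z_1,\dots,z_K$. For each $\mathbf i$ and each $p\in[K]$, impose the clause

> some $s_{e,i_e}$ is $0$, or $z_p$ equals bit $p$ of word $\mathbf i$.

A circuit of size $O(K)$ checks that each group has exactly one true selector. It then uses further input bits to select one of the $K/n$ blocks of the register, and verifies a witness that this block is in $Q$. This is a $k^\rho$-packing, and Lemma 11 finishes the proof. ∎

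## 7. Remarks and remaining gaps

The kernel of Theorem 1(b) enlarges $X$. For the problem of [HR] with $q\ge4$, some enlargement is necessary unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Indeed, an instance with $O(k^{q-1})$ vertices and $|X|=O(k)$ can be written in $O(k^q)$ bits, and $q<2q-3$.

A graph on $n$ vertices can be written in $O(n^2)$ bits. Under the same assumption, that problem therefore has no kernel with $O(k^{q-3/2-\varepsilon})$ vertices. Our vertex exponent $q-1$ is thus within $1/2$ of optimal for every $q$. I do not close this gap, and I do not know whether Theorem 2(b) follows from $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$ alone.
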